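\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\col}{\operatorname{col}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Lower bounds for dominating c.e.\ degrees]{Lower bounds for the almost
everywhere dominating computably enumerable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholak, Greenberg and Miller built an incomplete c.e.\ degree that is uniformly
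almost everywhere dominating (equivalently, LR-hard). We show that any two c.e.\
degrees with this property lie strictly above a third. In particular, there is
no minimal pair of LR-hard c.e.\ degrees. Moreover, one superhigh c.e.\ set is
computable from all of them, so the original theorem cannot be combined with
cone avoidance. A common lower bound can come within any unbounded computable
error term of being LR-hard, but no closer. Finally, the LR-hard c.e.\ degrees
are exactly the c.e.\ degrees above all of these lower bounds.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Dominating c.e.\ degrees}

A function $f$ \emph{dominates} $g$ if $f(n)\ge g(n)$ for almost all $n$. By a
theorem of Martin \cite{Martin}, a set computes a function dominating every
computable function just in case it is high. Dobrinen and Simpson \cite{DS}
introduced a stronger property. A set $A$ is \emph{uniformly almost everywhere
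(a.e.)\ dominating} if it computes a single function that, for Lebesgue almost
every $Z\in 2^\w$, dominates all functions computable from $Z$. Kurtz
\cite{Kurtz} had shown that $\emptyset'$ has this property. The main theorem of
Cholak, Greenberg and Miller \cite{CGM} is that some incomplete c.e.\ set has it
as well.

The property was soon characterized in terms of randomness. Building on
\cite{BKLS,KH}, Kjos-Hanssen, Miller and Solomon proved the following, where $K$
is prefix-free complexity. It is the only substantial result that our proofs
use.

\begin{thm}[{\cite[Sections 2 and 3]{KMS}}]\label{thm:KMS}
For any set $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is uniformly a.e.\ dominating;
\item $A$ is LR-hard: every set that is $1$-random over $A$ is $2$-random;
\item $K^A(y)\le K^{\emptyset'}(y)+O(1)$.
\end{enumerate}
\end{thm}

Let $\FF$ be the collection of uniformly a.e.\ dominating c.e.\ degrees. Its
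members are \emph{superhigh}, that is, $A'\ge_{tt}\emptyset''$
\cite{BKLS,Simpson}. Yet they can be weak in other ways. Barmpalias and
Montalb\'an \cite{BMont} found one that is half of a minimal pair, and
Barmpalias and Morphett \cite{BMor} found one that is noncuppable. Ng \cite{Ng},
and independently Shore, built a minimal pair of superhigh c.e.\ degrees.

Whether $\FF$ contains a minimal pair is a well-known question, discussed by
Downey and Greenberg in \cite{DG}; to our knowledge it has remained open. Their
paper is the closest earlier work. It gives a noncomputable c.e.\ set below all
\emph{SJT-hard} c.e.\ sets, and points out that the tracing bounds in the proof
fall short of what LR-hardness provides. We answer the question in a strong
form.

\begin{thm}\label{thm:filter}
If $\mathbf a,\mathbf b\in\FF$, then there is a $\mathbf c\in\FF$ with
$\mathbf c<\mathbf a$ and $\mathbf c<\mathbf b$.
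\end{thm}

So $\FF$ is a nonprincipal filter in the c.e.\ degrees. The main theorem of
\cite{CGM} is the case $\mathbf a=\mathbf b=\mathbf 0'$. In
Section~\ref{sec:golden} we show that $\FF$ is directed downward, and in
Section~\ref{sec:least} that it has no least element.

\subsection{Domination and cone avoidance}

It is shown in \cite{CGM}, by forcing, that uniformly a.e.\ dominating sets can
avoid the cone above any noncomputable set. The authors remark that their c.e.\
construction does not appear to allow this. We prove that no c.e.\ construction
does. Let $\II$ be the ideal of c.e.\ degrees that lie below every member of
$\FF$. An \emph{order} is a computable, nondecreasing, unbounded function from
$\w$ to $\w$.

\begin{thm}\label{thm:bound}
For every order $g$ there is a c.e.\ set $E$, computable from every uniformly
a.e.\ dominating c.e.\ set, such that
\[
K^E(y)\le K^{\emptyset'}(y)+g\bigl(K^{\emptyset'}(y)\bigr)+O(1).
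\]
In particular, $\II$ contains a superhigh degree.
\end{thm}

The error term is optimal. If $g$ were bounded, then by Theorem~\ref{thm:KMS}
the degree of $E$ would be least in $\FF$, contrary to
Theorem~\ref{thm:filter}. In fact $\II$ is large enough to determine $\FF$.

\begin{thm}\label{thm:cut}
A c.e.\ degree is uniformly a.e.\ dominating if and only if it lies above every
member of $\II$.
\end{thm}

A greatest element of $\II$ would therefore be a least element of $\FF$, and so
we obtain:

\begin{corollary}
The ideal $\II$ is nonprincipal. Equivalently, $\FF$ has no greatest lower
bound in the c.e.\ degrees.
\end{corollary}

Theorems~\ref{thm:bound} and~\ref{thm:cut} are derived in
Section~\ref{sec:bounds2} from a permitting lemma, proved in
Section~\ref{sec:bounds1}. We do not have a description of $\II$ that makes no
reference to $\FF$.

Several of our tools are borrowed. Covering a weighted $\Sigma^0_2$ set by an
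$A$-c.e.\ set is a technique of \cite{KMS,Simpson}. Moving a follower to a
stronger position when its permissions arrive out of phase is the idea of box
promotion in \cite{DG}. The nested runs of Section~\ref{sec:golden} are modeled
on the golden run method of Nies \cite{Nies}. What is new is the way that weight
is shared among runs and among followers.

\subsection{Conventions, tokens and locks}

We use standard notation, and the Kraft--Chaitin theorem relative to an oracle;
see \cite{DH}. An object in a construction is \emph{permanent} if it is never
cancelled, revoked, closed or invalidated.

The graph of the universal prefix-free machine with oracle $\emptyset'$ is
$\Sigma^0_2$. Attach to each of its members the stage at which it enters for
good. This gives computable sequences $\seq{n_i}$ and $\seq{y_i}$ and a co-c.e.\
set $U$ such that $\sum_{i\in U}2^{-n_i}\le1$, and such that every $y$ equals
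$y_i$ for some $i\in U$ with $n_i=K^{\emptyset'}(y)$. We fix these, and put
$D=\w\setminus U$, $w_i=2^{-n_i}$ and $w(I)=\sum_{i\in I}w_i$.

\begin{lemma}\label{lem:universal}
If $A$ computes a set $I\supseteq U$ with $w(I)<\infty$, then $A$ is uniformly
a.e.\ dominating.
\end{lemma}

\begin{proof}
By the Kraft--Chaitin theorem, $K^A(y_i)\le n_i+O(1)$ for $i\in I$. Now apply
Theorem~\ref{thm:KMS}.
\end{proof}

A \emph{token} is a triple $\tau=\seq{j,n,q}$ consisting of a \emph{sort}
$j\in\w$, a \emph{serial number} $n\in\w$ and a positive rational \emph{weight}
$\wt(\tau)=q$. The weight of a set of tokens is the sum of their weights. Our
constructions \emph{issue} tokens, with consecutive serial numbers, and may later
\emph{revoke} them. The set of permanent tokens is then $\Sigma^0_2$.

Let $V_{d,j}$ be the c.e.\ operator that enumerates the tokens of sort $j$
produced by the $d$th c.e.\ operator, but stops before their weight would exceed
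$1$. Thus $\wt(V^Z_{d,j})\le1$ for every oracle $Z$.

\begin{lemma}\label{lem:cover}
Let $T$ be a $\Sigma^0_2$ set of tokens of finite weight, and let $A$ be
uniformly a.e.\ dominating. There is a $d$ such that, for all but finitely many
$j$, the set $V^A_{d,j}$ contains every token of sort $j$ in $T$.
\end{lemma}

\begin{proof}
By the Kraft--Chaitin theorem relative to $\emptyset'$, and
Theorem~\ref{thm:KMS}, there is a rational $\delta>0$ such that
$2^{-K^A(\tau)}\ge\delta\wt(\tau)$ for all $\tau\in T$. The set of all tokens
that satisfy this inequality is $A$-c.e., say with index $d$, and has weight at
most $1/\delta$. So for almost all $j$, its part of sort $j$ has weight at most
$1$, and is enumerated in full by $V_{d,j}^A$.
\end{proof}

Let $A$ be c.e.\ and let $V$ be one of the operators $V_{d,j}$. At stage $s$ we
may make a finite set of tokens contained in $V^A[s]$ into a \emph{lock}. If $u$
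is the largest use of these enumerations, then the lock is \emph{valid} until
$A\uh u$ changes. Revoking its tokens has no effect on it. Note that every lock
has weight at most $1$, that a permanent lock is a subset of $V^A$, and that $A$
can decide whether a given lock is permanent. Also, a lock on a subset of $V^A$
is permanent if it is made after the relevant computations have settled.

\section{A common lower bound via a golden run construction}\label{sec:golden}

\begin{proposition}\label{prop:directed}
If $A_0$ and $A_1$ are uniformly a.e.\ dominating c.e.\ sets, then some uniformly
a.e.\ dominating c.e.\ set is computable from both.
\end{proposition}

\subsection{The strategy}

We want to enumerate a set $E\subseteq D$ whose complement has finite weight. To
let $A_0$ and $A_1$ compute $E$, we place locks on each number $i$, and allow $i$
into $E$ only when none of them is valid. The two sets may take turns to
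invalidate their locks. In response we keep doubling the weight of the locks on
$i$, so this cannot go on forever. A number in $D$ that gets stuck leaves revoked
tokens behind in a permanent lock, and this bounds the weight of the stuck
numbers.

The difficulty is that Lemma~\ref{lem:cover} requires our own permanent tokens
to be much lighter than this bound. We therefore nest many attempts at building
$E$, so that each token serves all of them. One attempt will succeed.

Fix a computable list $\seq{d_0(j),d_1(j)}_{j\in\w}$ in which every pair occurs
infinitely often. We perform a separate construction for each $j$, uniformly,
using tokens of sort $j$. Fix $j$, let $k=2^j$, and write $V_c$ for
$V_{d_c(j),j}$, where $c\in\{0,1\}$. A \emph{$c$-lock} is a lock for $A_c$ and
$V_c$.

\subsection{The tree of runs}

Each \emph{run} $\nu$ has a \emph{level} in $\{0,\dots,k\}$ and a positive
rational \emph{goal} $g_\nu$. The root has level $k$ and goal $6$. A run of level
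$0$ issues one token of weight $g_\nu$ when it is started, and does nothing else.

A run $\nu$ of positive level enumerates a set $E_\nu$ and gives each $i\in\w$ a
\emph{size} $r_\nu(i)$. If $\nu$ is the $m$th run to be started ($m\ge1$), then
initially $r_\nu(i)=2^{-m}w_i$. The \emph{share} of $i$ is
\[
a_\nu(i)=\min\Bigl\{r_\nu(i),\ \max\Bigl\{0,\ g_\nu-\sum_{h<i}r_\nu(h)\Bigr\}\Bigr\},
\]
so that $\sum_{h\le i}a_\nu(h)=\min\{g_\nu,\sum_{h\le i}r_\nu(h)\}$. For each $i$
with positive share, $\nu$ starts a \emph{child for $i$}. This is a run one level
lower, with goal $a_\nu(i)$.

When a run is cancelled, so are its descendants, and the tokens that any of them
issued are revoked. A run \emph{holds} the unrevoked tokens issued by itself or
its descendants. Each run places its own locks on numbers. A lock on $i$ is
\emph{old} if it was placed before the most recent action of $i$ in that run; if
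$i$ has not acted, it has no old locks.

\subsection{Full construction}

Start the root at stage $0$. At stage $s>0$, go through the runs of positive
level that were started before stage $s$, in the order in which they were
started, skipping those that have been cancelled. For each such $\nu$, do the
following.

\begin{enumerate}
\item Say that $i\le s$ \emph{requires attention} if $i\in D_s\setminus E_\nu$
and $i$ has no valid old lock. The least such $i$, if any, \emph{acts}. If it has
no valid lock at all, enumerate it into $E_\nu$ and set $r_\nu(i)=0$. Otherwise,
double $r_\nu(i)$. In both cases, cancel the children for all $h\ge i$.
\item Start a child for each $i\le s$ that has positive share and has no child.
\item For each $c$ and $i\le s$, check whether $i$ has no valid $c$-lock and the
child for $i$ holds tokens of total weight exactly $r_\nu(i)$, all of them in
$V_c^{A_c}[s]$. If so, make these tokens into a $c$-lock on $i$.
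\end{enumerate}

A child is cancelled whenever its share might change. So, by induction on the
level, the tokens held by a run never weigh more than its goal.

\subsection{Verification}

When $r_\nu(i)$ is doubled, $i$ has valid locks, and all of them were placed
since its previous action, if any. Their weight is therefore the size of $i$
before the doubling, which must then be at most $1$. Hence each number acts only
finitely often in each run. In a permanent run, it follows that each number
eventually stops requiring attention, that sizes and shares settle, and that each
number with positive final share has a permanent child. From now on, $r_\nu$ and
$a_\nu$ denote final values.

\begin{claim}\label{cl:size}
$\sum_\nu\sum_i r_\nu(i)\le5$, where $\nu$ ranges over the permanent runs of
positive level.
\end{claim}

\begin{proof}
Numbers in $U$ never act, so they contribute at most
$\sum_{m\ge1}2^{-m}w(U)\le1$. Numbers in $E_\nu$ contribute nothing.

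Let $i\in D\setminus E_\nu$. It eventually stops requiring attention, so it has
acted, and one of the finitely many locks placed before its last action is
permanent. Choose such a lock, $L(\nu,i)$. It has weight $r_\nu(i)/2$, and its
tokens were held by a child of $\nu$ for $i$ that has been cancelled.

These locks are pairwise disjoint. Indeed, given $\tau\in L(\nu,i)$, consider the
chain of runs from the root to the run that issued $\tau$. Then $\nu$ is the last
permanent run in the chain, and the next run is a child for $i$. So $\tau$
determines $(\nu,i)$. The locks are contained in $V_0^{A_0}\cup V_1^{A_1}$, which
has weight at most $2$. The remaining contribution is thus at most $4$.
\end{proof}

\begin{claim}\label{cl:budget}
The permanent tokens have weight at most $5\cdot2^{-j}$.
\end{claim}

\begin{proof}
Let $P$ be their weight, and let $1\le\ell\le k$. Each permanent token is held by
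the permanent child for some $i$ of some permanent run $\nu$ of level $\ell$.
That child holds weight at most $r_\nu(i)$. So $P\le\sum_\nu\sum_i r_\nu(i)$,
where $\nu$ ranges over the permanent runs of level $\ell$. Summing over $\ell$
gives $kP\le5$.
\end{proof}

Call a permanent run \emph{full} if it comes to hold finitely many permanent
tokens whose weights add up to its goal. From then on it holds no other tokens.

\begin{claim}\label{cl:golden}
There is a permanent run $\nu$ of positive level such that every $i\notin E_\nu$
has a full child with goal $r_\nu(i)$.
\end{claim}

\begin{proof}
Permanent runs of level $0$ are full. By Claim~\ref{cl:budget}, the root is not.
Let $\nu$ be a permanent run of least level that is not full, so all of its
permanent children are full. If $\sum_i r_\nu(i)>g_\nu$, then only finitely many
shares are positive and they add up to $g_\nu$, which would make $\nu$ full. So
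$\sum_i r_\nu(i)\le g_\nu$, and $a_\nu(i)=r_\nu(i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:directed}]
By Claim~\ref{cl:budget}, the permanent tokens of all the constructions together
have finite weight. Apply Lemma~\ref{lem:cover} to $A_0$ and to $A_1$. We obtain
a $j$ such that all permanent tokens of sort $j$ lie in both $V_0^{A_0}$ and
$V_1^{A_1}$. In the construction for this $j$, take $\nu$ as in
Claim~\ref{cl:golden}.

Let $c\in\{0,1\}$. If $i\notin E_\nu$, then its child eventually holds a fixed
finite subset of $V_c^{A_c}$ of weight $r_\nu(i)$. By step (3), $i$ receives a
permanent $c$-lock. Conversely, a number with a permanent lock never enters
$E_\nu$. So $A_c$ computes $E_\nu(i)$ by waiting until $i$ is enumerated or
receives a permanent $c$-lock.

Finally, $E_\nu\subseteq D$, and $r_\nu(i)\ge2^{-m}w_i$ for $i\notin E_\nu$, where
$m$ depends only on $\nu$. So $w(\w\setminus E_\nu)<\infty$ by
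Claim~\ref{cl:size}, and Lemma~\ref{lem:universal} applies.
\end{proof}

\section{A proof of Theorem~\ref{thm:filter} via a priority
construction}\label{sec:least}

\begin{proposition}\label{prop:least}
If $C$ is a uniformly a.e.\ dominating c.e.\ set, then there is a uniformly a.e.\
dominating c.e.\ set $A$ with $C\not\le_T A$.
\end{proposition}

The Turing degrees inside a c.e.\ LR-degree were studied by Morphett
\cite{Morphett}, and we claim no priority for this proposition taken by itself.
We give a complete proof. With Proposition~\ref{prop:directed}, it yields our
first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Take $\mathbf m\in\FF$ below $\mathbf a$ and $\mathbf b$. Take $\mathbf d\in\FF$
with $\mathbf m\not\le\mathbf d$, and then $\mathbf c\in\FF$ below $\mathbf m$
and $\mathbf d$. Then $\mathbf c<\mathbf m$.
\end{proof}

\subsection{The strategy}

We enumerate $A\subseteq D$ and meet the requirements
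$N_e\colon\Phi_e^A\ne C$. The requirement $N_e$ preserves agreement by keeping an
interval of numbers out of $A$. If $C$ then changes, we have won, and as in
\cite{CGM} we keep at most one such restraint for each requirement. If $C$ does
not change, the cost of the restraint is charged to tokens that $C$ has
enumerated.

Fix a computable list $\seq{d(j)}_{j\in\w}$ in which every number occurs
infinitely often. Again there is a separate construction for each $j$. Fix $j$
and let $V=V_{d(j),j}$. The \emph{value} of a token is $2^j$ times its weight, so
$V^C$ has total value at most $2^j$.

A \emph{restraint for $N_e$} consists of an interval $[n,m)$ and a \emph{length}
$u$. We call $n$ its \emph{position}. It \emph{wins} when $C\uh u$ first changes
after it was imposed. We issue three kinds of tokens of sort $j$, and give each a
\emph{label}.
\begin{itemize}
\item The \emph{copy} of $i$ has value $w_i$ and label $i$. It is issued at stage
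$i$, and revoked if $i$ is found to be in $D$.
\item A \emph{probe} for $n$ has value $2^{-n}$ and label $n$. The first is
issued at stage $n$. Each time a restraint is imposed at $n$, the current probe
is revoked and a new one is issued.
\item When a restraint for $N_e$ at $n$ wins, we issue a \emph{bonus} of value
$2^{-e}$ and label $n$. It is revoked if the restraint is cancelled.
\end{itemize}

\subsection{Full construction}

In this subsection, ``restraint'' means one that has not been cancelled. Stage
$s$ has three steps.

\emph{Step 1.} If some restraints win at this stage, take the one with least
position, issue its bonus, and cancel all restraints at larger positions.

\emph{Step 2.} If some $i\in D_s\setminus A$ lies in the interval of no restraint,
enumerate the least such $i$ into $A$, and cancel all restraints at positions
greater than $i$.

\emph{Step 3.} Look for the least $n$ for which there are $e,m,u\le s$ that
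currently satisfy the following.
\begin{enumerate}
\item[(i)] $e\le n<m$ and $n\le u$, and $n$ is not in the interval of a restraint
at a smaller position.
\item[(ii)] No restraint for $N_e$ at a position $\le n$ has won. If there is a
restraint at $n$, say for $N_{e'}$, then either $e<e'$, or $e=e'$ and its length
is at most $u$.
\item[(iii)] $\Phi_e^A\uh u=C\uh u$, with use at most $m$.
\item[(iv)] $w([n,m)\setminus A)\le2^{-e}$.
\item[(v)] There is a set $F$ of issued tokens, with labels in $[n,m)$ and total
value at least $w([n,m)\setminus A)$, that contains the current probe for $n$ and
whose members are all in $V^C[s]$ with use at most $u$.
\end{enumerate}
If there is such an $n$, cancel all restraints at positions $\ge n$. Then impose
a restraint for $N_e$ with interval $[n,m)$ and length $u$, and renew the probe
for $n$.

The intervals of the restraints are always pairwise disjoint. While a restraint
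with interval $[n,m)$ stands, $A\uh m$ does not change.

\subsection{Verification}

\begin{claim}\label{cl:finite}
For each $n$, only finitely many restraints are imposed at $n$.
\end{claim}

\begin{proof}
By induction, go to a stage after which $A\uh n$ does not change and no restraint
at a smaller position is imposed, wins or is cancelled. From then on, a restraint
at $n$ can be cancelled only by being replaced. Suppose that this happens
infinitely often. By (ii), eventually all of these restraints are for the same
requirement, each is replaced before it wins, and their lengths are
nondecreasing. So $C$ never changes below the length of any of these late
restraints after it is imposed. By (v), $V^C$ contains infinitely many probes of
value $2^{-n}$, which is impossible.
\end{proof}

\begin{claim}\label{cl:cost}
The permanent tokens have total value at most $5$, and $A$ is uniformly a.e.\
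dominating.
\end{claim}

\begin{proof}
By Step 1 and (ii), each $N_e$ has at most one permanent restraint that wins. So
the permanent copies, probes and bonuses have total values at most $1$, $2$ and
$2$, respectively.

By Claim~\ref{cl:finite} and Step 2, every number outside $A$ lies in $U$ or in
the interval $I$ of a permanent restraint. If that restraint is for $N_e$ and
wins, then $w(I\setminus A)\le2^{-e}$. If it never wins, then its set $F$ is
contained in $V^C$ and has value at least $w(I\setminus A)$. These sets $F$ are
pairwise disjoint, because their labels lie in disjoint intervals. So
$w(\w\setminus A)\le1+2+2^j$, and Lemma~\ref{lem:universal} applies.
\end{proof}

The permanent tokens of sort $j$ thus have weight at most $5\cdot 2^{-j}$. By
Lemma~\ref{lem:cover}, we may fix a $j$ for which all of them lie in $V^C$. The
next claim, about the construction for this $j$, completes the proof of
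Proposition~\ref{prop:least}.

\begin{claim}
$C\not\le_T A$.
\end{claim}

\begin{proof}
Otherwise, let $e$ be least such that $\Phi_e^A=C$. No permanent restraint for
$N_e$ wins, as it would preserve a disagreement. A permanent restraint for
$N_{e'}$ at $n$ that never wins ensures that $\Phi_{e'}^A\uh n=C\uh n$. So each
$N_{e'}$ with $e'<e$ has only finitely many permanent restraints.

Choose $n\ge e$, beyond the positions of all of these, such that
$w([n,\infty)\setminus A)\le2^{-e}$. We may assume that $n$ is not in the interval
of a permanent restraint at a smaller position; if it is, replace it by the right
endpoint of that interval. Let $\pi$ be the final probe for $n$. Then
$\pi\in V^C$.

Partition $[n,\infty)$ into intervals of permanent restraints and leftover
singletons. For each piece $I$, there are tokens in $V^C$, other than $\pi$, with
labels in $I$ and total value at least $w(I\setminus A)$:
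\begin{itemize}
\item for a restraint that wins, take its bonus;
\item for a restraint that never wins, take its set $F$ (if its position is $n$,
then $\pi$ was issued after $F$ was chosen);
\item for a singleton $\{i\}$ with $i\notin A$, we have $i\in U$, so take the
copy of $i$.
\end{itemize}
Adding $\pi$ gives a total value strictly greater than
$w([n,\infty)\setminus A)$. Hence there is a \emph{finite} set $F\subseteq V^C$
of issued tokens, with labels $\ge n$, that contains $\pi$ and has value at least
$w([n,\infty)\setminus A)$.

Take $u\ge n$ above the uses of the members of $F$, and above the length of the
permanent restraint at $n$, if there is one. Take $m$ above the labels in $F$ and
above the use of $\Phi_e^A\uh u$. Then (i)--(v) hold at all sufficiently large
stages. So infinitely many restraints are imposed at positions $\le n$,
contradicting Claim~\ref{cl:finite}.
\end{proof}

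\section{Common lower bounds I: a permitting lemma}\label{sec:bounds1}

We now seek permission from all uniformly a.e.\ dominating c.e.\ sets at once. In
the next lemma, each $x\in\w$ is a \emph{follower}, with a \emph{mass} $p(x)$, in
\emph{column} $\col(x)$. Followers in $Q$ have asked to be enumerated, and
followers in $X$ have been withdrawn.

\begin{lemma}\label{lem:main}
Let $p\colon\w\to\mathbb Q^{>0}$ and $\col\colon\w\to\w$ be computable. Let $Q$
and $X$ be c.e.\ sets with $\sum_{x\notin Q\cup X}p(x)\le1$. We can enumerate a
set $E\subseteq Q$ such that, calling $x$ a \emph{survivor} if
$x\notin E\cup X$:
\begin{enumerate}
\item[(a)] the survivors in each column have total mass at most $5$;
\item[(b)] if each column has only finitely many survivors, then $E$ is
computable from every uniformly a.e.\ dominating c.e.\ set.
\end{enumerate}
Stage $s$ of the enumeration uses only $Q_s$ and $X_s$, so these may depend on
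what entered $E$ before stage $s$.
\end{lemma}

Fix a computable list $\seq{a(j),d(j)}_{j\in\w}$ in which every pair occurs
infinitely often. Let $A_j$ be the c.e.\ set with index $a(j)$, and let
$V_j=V_{d(j),j}$. A \emph{$j$-token} is a token of sort $j$, and a
\emph{$j$-lock} is a lock for $A_j$ and $V_j$. This time there is only one
construction.

\subsection{The sharing strategy}

As before, followers are protected by locks, and their sizes double when
permissions arrive out of phase. There is only one set $E$, so a token has to
serve many followers for the same set. Two observations make this possible.
First, a reduction may neglect finitely many followers. So we can refuse to issue
a $j$-token until it can be used $4^j$ times. Second, (a) concerns one column at
a time, so it is harmless for different columns to share a token.

Each follower $x$ has a \emph{size} $r(x)$, initially $p(x)$. For a finite set $B$
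of followers, let
\[
\|B\|=\max_e\sum\{r(x)\,:\,x\in B,\ \col(x)=e\}.
\]
At any time, the followers in play are partitioned into finite, possibly empty,
\emph{blocks} $B_0,\dots,B_n$. Each block $B_b$ has a \emph{cut} $t_b$. To
\emph{set} a cut is to make it equal to the number of tokens issued so far. We
will always have $t_0\le\dots\le t_n$, and we let $t_{-1}=0$. A lock on a member
of $B_b$ is \emph{old} if it was placed before $t_b$ was last set.

Each block has an \emph{account}. Accounts are opened in the order of their
blocks, and closing one closes all later ones. The block, and the sizes of its
members, do not change while its account is open. For each $j\le b$, the
\emph{$j$-debt} of the account of $B_b$ is $2^j\|B_b\|$ minus the weight of the
unrevoked $j$-tokens credited to it.

As part of opening the account of $B_b$, we repeat the following for each
$j\le b$, for as long as possible.
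\begin{quote}
Find $4^j$ open accounts with positive $j$-debts, such that no column meets two of
their blocks. Issue a $j$-token whose weight is the least of these debts, and
credit it to each of these $4^j$ accounts.
\end{quote}
This process halts, since each repetition brings some debt to zero. The tokens
issued during it are revoked if and when the account being opened is closed.

\subsection{Full construction}

Stage $s$ has three steps.

\emph{Step 1.} A follower in play \emph{requires attention} if it is in $X_s$, or
if it is in $Q_s$ and has no valid old lock. If there is one, then the least
such follower $z$ \emph{acts}. Say that $z\in B_b$. Close the accounts of $B_b$
and all later blocks, and remove $z$ from $B_b$.
\begin{itemize}
\item If $z\in X_s$, then $z$ leaves play.
\item Otherwise, if $z$ has no valid lock, then $z$ enters $E$ and leaves play.
\item Otherwise, $z$ is \emph{promoted}: double $r(z)$.
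\end{itemize}
Replace all blocks after $B_b$ by a single block $B_{b+1}$, consisting of their
members, together with $z$ if it was promoted. Set $t_{b+1}$. Then open new
accounts for $B_b$ and $B_{b+1}$, in that order.

\emph{Step 2.} Bring $s$ into play as a new last block $\{s\}$. Set its cut and
open its account.

\emph{Step 3.} For each nonempty block $B_b$ and each $j\le b$, check whether the
account has $j$-debt zero and has no valid $j$-lock, and whether all unrevoked
$j$-tokens credited to it are in $V_j^{A_j}[s]$. If so, make these tokens into a
$j$-lock for the account, and place it on every member of $B_b$.

Such a lock has weight $2^j\|B_b\|$. It stays on these followers even if the
account is closed or they move to other blocks.

\subsection{Verification}

\begin{claim}\label{cl:invariant}
At any time, let $L$ be a valid lock on a follower $z\in B_b$.
\begin{enumerate}
\item[(a)] The serial numbers in $L$ are at least $t_{b-1}$. If $L$ is old, they
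are less than $t_b$.
\item[(b)] When $L$ was placed, the size of $z$ was at least half of its present
size.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The upper bound for old locks is immediate. A block gains members only when
its cut is set. So a lock on $z$ that is not old was made for an account of $B_b$
opened after $t_b$ was last set, and its serial numbers are at least $t_b$. In
particular, the lower bound holds when a lock is placed. It is preserved when $z$
is merged into a block of the same or smaller index, since the preceding cut does
not increase. It is preserved when $z$ is promoted from $B_b$ to $B_{b+1}$, since
then none of its valid locks is old, and $t_b$ is not changed.

(b) Whenever $z$ enters a block, the cut of that block is set. So all locks placed
on $z$ before its most recent promotion are old. When $z$ is promoted, none of
its valid locks is old, so all were placed when $z$ had the size that is now
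being doubled.
\end{proof}

\begin{claim}\label{cl:stable}
Each follower eventually stops requiring attention. For each $b$, the block $B_b$
and its cut settle, and $B_b$ gets a permanent account. The final blocks partition
the survivors.
\end{claim}

\begin{proof}
When $z$ is promoted, it has a lock that was placed when it had the size being
doubled. That lock has weight at least this size, and at most $1$. So $z$ is
promoted only finitely often, and hence acts only finitely often. The first
statement follows by induction on $z$.

Suppose that $B_0,\dots,B_{b-1}$ have permanent accounts. From then on, their
members do not act. By Step 2, $B_b$ comes to exist, and after that it gains no
members and keeps its cut. Its account is closed only when it loses a member,
which happens finitely often.

The index of the block containing a follower increases only at a promotion. So
each follower either leaves play or settles in a final block. A follower in $X$
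requires attention until it leaves, so exactly the survivors stay.
\end{proof}

From now on, $B_b$, $t_b$ and $r$ denote final values.

\begin{claim}\label{cl:norm}
$\sum_b\|B_b\|\le5$.
\end{claim}

\begin{proof}
Let $v_{j,b}$ be the weight of the tokens in $V_j^{A_j}$ with serial numbers in
$[t_{b-1},t_b)$. Then $\sum_b v_{j,b}\le1$ for each $j$.

Fix $b$ and a column $e$. Each $x\in B_b\cap Q$ in column $e$ eventually stops
requiring attention and has only finitely many old locks. So it has a permanent
old lock; choose one, $L(x)$. By Claim~\ref{cl:invariant}(a), its serial numbers
lie in $[t_{b-1},t_b)$. If $L$ is one of the chosen $j$-locks, then all $x$ with
$L(x)=L$ were in the block for which $L$ was made. By
Claim~\ref{cl:invariant}(b),
\[
\sum\{r(x)\,:\,L(x)=L\}\le2\cdot2^{-j}\wt(L).
\]

Distinct chosen $j$-locks are disjoint. Indeed, they were made for distinct
accounts, because an account never has two valid $j$-locks. The blocks of both
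accounts met column $e$, so no token was credited to both. The chosen $j$-locks
therefore have total weight at most $v_{j,b}$.

A survivor outside $Q$ is never promoted, so its size is its mass. Taking the
maximum over $e$, we obtain
\[
\|B_b\|\le\sum_{x\in B_b\setminus Q}p(x)+2\sum_j2^{-j}v_{j,b}.
\]
The sum over $b$ is at most $1+4$.
\end{proof}

Since $p(x)\le r(x)$, this proves part (a) of Lemma~\ref{lem:main}.

\begin{claim}\label{cl:tokens}
The permanent $j$-tokens have weight at most $5\cdot2^{-j}$.
\end{claim}

\begin{proof}
A permanent $j$-token is issued during the opening of a permanent account. All
accounts that are open at that time are permanent, and the token is credited to
$4^j$ of them. The permanent $j$-tokens credited to the final account of $B_b$
weigh at most $2^j\|B_b\|$. By Claim~\ref{cl:norm}, the total weight is at most
$5\cdot2^j/4^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
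Let $A$ be c.e.\ and uniformly a.e.\ dominating. By Claim~\ref{cl:tokens} and
Lemma~\ref{lem:cover}, there is a $j$ such that $A_j=A$ and $V_j^{A}$ contains
every permanent $j$-token.

For $b\ge j$, call $B_b$ \emph{paid} if the $j$-debt of its permanent account is
zero just after the opening of some permanent account. Suppose that infinitely
many blocks are unpaid. Each block is finite and, by hypothesis, each column meets
only finitely many blocks. So we can find $4^j$ unpaid blocks such that no column
meets two of them. Just after the permanent account of the last of them has been
opened, all of them have positive $j$-debt. But then the process of issuing
$j$-tokens would not have halted. Hence almost all blocks are paid.

The account of a nonempty paid block is credited with a finite set of permanent
$j$-tokens that cancels its debt, and afterwards with no other $j$-tokens. This
set is contained in $V_j^A$, so by Step 3 the account receives a permanent
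$j$-lock. Thus all but finitely many survivors receive a permanent $j$-lock.

A follower with a permanent lock never enters $E$. So, apart from finitely many
$x$, we can compute $E(x)$ from $A$ by waiting until $x$ leaves play or receives a
permanent $j$-lock.
\end{proof}

\section{Common lower bounds II: the ideal $\II$}\label{sec:bounds2}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Apply Lemma~\ref{lem:main} with $p(i)=w_i$, $\col(i)=g(n_i)$, $Q=D$ and
$X=\emptyset$. Since $g$ is an order, the masses in any one column are bounded
away from zero. By (a), each column has only finitely many survivors. By (b), $E$
is computable from every uniformly a.e.\ dominating c.e.\ set. Using (a) again,
\[
\sum_{i\notin E}2^{-n_i-g(n_i)}\le\sum_{e}5\cdot2^{-e}<\infty.
\]
So $K^E(y_i)\le n_i+g(n_i)+O(1)$ for $i\notin E$, by the Kraft--Chaitin theorem.
As $E$ is disjoint from $U$, this gives the required inequality.

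For superhighness, take $g(n)=n$ and use the usual tracing argument (compare
\cite{Simpson}). The map $e\mapsto|W_e|$, defined when $W_e$ is finite, is partial
computable in $\emptyset'$. So there is a constant $c$ such that, whenever $W_e$
is finite, $|W_e|$ belongs to
\[
T_e=\{y\,:\,K^E(y)\le2e+c\}.
\]
These sets are uniformly $E$-c.e., and $|T_e|\le2^{2e+c}$. With oracle $E$, guess
at stage $s$ that $W_e$ is finite iff $|W_{e,s}|$ has appeared in $T_e$. The guess
is eventually correct, and it changes at most $2|T_e|$ times. The number of
changes can be found by a computably bounded list of queries to $E'$, and so
$\emptyset''\le_{tt}E'$.
\end{proof}

The last proof is a form of Sacks coding \cite{Sacks}. For as long as $C$ appears
to compute $E$, we try to make a column of $E$ uniformly a.e.\ dominating.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
One direction is the definition of $\II$. For the other, let $C$ be a c.e.\ set
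that is not uniformly a.e.\ dominating. We use Lemma~\ref{lem:main} to build a
c.e.\ set $E\not\le_T C$ whose degree is in $\II$.

Call $x=\seq{e,i,t}$ a follower \emph{for $(e,i)$}. Let $\col(x)=e$ and
$p(x)=2^{-e-1}w_i$, and put $x$ into $Q$ if $i\in D$. At the start of stage $x$,
we \emph{appoint} $x$ if all smaller followers for $(e,i)$ are already in $X$ and
we currently see $\Phi_e^C\uh i=E\uh i$. Otherwise we put $x$ into $X$ at once. An
appointed follower is put into $X$ if, later, $E\uh i$ changes or $C$ changes below
the use of these computations.

Each pair $(e,i)$ has at most one follower outside $X$. Hence
$\sum_{x\notin Q\cup X}p(x)\le\sum_e2^{-e-1}w(U)\le1$, and the lemma applies.

Suppose that $\Phi_e^C=E$. Then each pair $(e,i)$ has exactly one follower
$x_i\notin X$. We can find $x_i$ using $C$, since $C$ computes $E$ and so can tell
whether an appointed follower will ever enter $X$. The set
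$I=\{i\,:\,x_i\notin E\}$ is therefore computable from $C$. It contains $U$,
because $E\subseteq Q$, and $w(I)\le5\cdot2^{e+1}$ by Lemma~\ref{lem:main}(a). By
Lemma~\ref{lem:universal}, $C$ is uniformly a.e.\ dominating, a contradiction.

So $\Phi_e^C\ne E$ for every $e$. If $(e,i)$ has a follower outside $X$, then
$\Phi_e^C\uh i=E\uh i$; for fixed $e$, this holds for only finitely many $i$. Thus
every column has only finitely many survivors, and Lemma~\ref{lem:main}(b) shows
that the degree of $E$ is in $\II$.
\end{proof}

\end{document}
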